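\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\title{Wave equations on graded groups and Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the well-posedness theorem of Ruzhansky and Taranto for the equation $\partial_t^2u+a(t)\cR u=0$, where $\cR$ is a positive Rockland operator on a graded Lie group. On short time intervals we replace $a$ by its Taylor polynomials, and we use the fact that a polynomial of degree $d$ has at most $d$ intervals of monotonicity. One inequality then gives all four cases of the theorem. No symmetrisers or mollifiers are needed, and neither is the Colombini--Jannelli--Spagnolo lemma on roots of non-negative functions. In a supplement we treat the endpoint Gevrey orders and show that the admissible ranges are sharp on every graded group.
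\end{abstract}

\section{Introduction}

Since the late 1970s it has been understood that a wave equation whose propagation speed is irregular, or vanishes, should be solved in Gevrey classes. We are concerned with the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\partial_t^2u(t,x)+a(t)\cR u(t,x)=0, & (t,x)\in[0,T]\times G,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x), & x\in G,
\end{cases}
\end{equation}
where $G$ is a graded Lie group, $\cR$ is a positive Rockland operator and $a\ge0$.

In 1979, Colombini, De Giorgi and Spagnolo \cite{CDS} treated the Euclidean wave equation with a strictly positive H\"older coefficient. They estimated each Fourier mode $v$, of frequency $\beta$, through an \emph{approximate energy}
\begin{equation}\label{approx}
|v'|^2+\beta^2b(t)|v|^2,
\end{equation}
with $b$ a mollification of $a$. The method requires $b$ to be close to $a$ while $\int|b'|/b$ stays under control. Ghisi and Gobbino \cite{GG3} have recently given a systematic account of this balance in the strictly positive case.

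In 1983, Colombini, Jannelli and Spagnolo \cite{CJS} allowed a coefficient $a\in\cC^\kappa$ to vanish. For differentiable $a$ one takes $b=a+\delta$, and the difficulty moves to the bound $\int|a'|/(a+\delta)\le C\delta^{-1/\kappa}$. This comes from their Lemma~1, according to which $a^{1/\kappa}$ is absolutely continuous. The lemma is delicate because $a$ may oscillate infinitely often. It was extended by Tarama \cite{Tar}, and it was given a different proof, through higher order Glaeser inequalities, in \cite{GG1}. The spectral theorem carries these results over to any non-negative self-adjoint operator, see \cite[Section~2]{GG2}. This is the shortest earlier route to the well-posedness of \eqref{CP} that we know.

On Lie groups, the compact case was studied by Garetto and Ruzhansky \cite{GR}. The graded case is due to Ruzhansky and Taranto \cite{RT}, and it is the main theorem of Taranto's thesis \cite[Theorem~3.1.1]{T}. The proof there uses the group Fourier transform and then four separate arguments, based on a symmetriser, a quasi-symmetriser and two regularisations of the characteristic roots. For vanishing $\cC^l$ coefficients it quotes \cite[Lemma~2]{KS}, a matrix inequality of Colombini--Jannelli--Spagnolo type.

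\medskip
\noindent\textbf{Original work.}\\
We take $b$ in \eqref{approx} to be a \emph{discontinuous piecewise polynomial}. Such a function has few oscillations however many $a$ has, so $\int|b'|/b$ is bounded by counting them. This removes the lemma on roots from the proof, and it merges the four cases into one computation. The price is a logarithm in the exponent, which has no effect on the theorem and can be removed afterwards.

The energy \eqref{approx} and the spectral reduction are taken from the works above. Counting intervals of monotonicity is the classical argument for \emph{analytic} coefficients \cite{CJS}. Transferring such counts from polynomials to $\cC^\kappa$ functions by local Taylor expansion is an idea familiar from Yomdin's quantitative Sard theory \cite{Y}. Our contribution is to combine these ideas, which to our knowledge has not been done for this problem.

\medskip
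\noindent\textbf{Overview.}\\
Section~\ref{SEC:prelim} fixes the notation and Section~\ref{SEC:main} states the theorem. The whole proof is in Sections~\ref{SEC:ODE} and~\ref{SEC:proof}. Section~\ref{SEC:remarks}, on endpoints and sharpness, is not used in it.

\section{Preliminaries}\label{SEC:prelim}

A connected, simply connected Lie group $G\neq\{e\}$ is \emph{graded} if its Lie algebra is a finite direct sum $\bigoplus_{j\ge1}V_j$ with $[V_i,V_j]\subset V_{i+j}$. Its dilations act on $V_j$ as multiplication by $r^j$. A \emph{positive Rockland operator} $\cR$ is a left-invariant hypoelliptic differential operator on $G$ which is homogeneous of some degree $\nu>0$ and non-negative on $\cC_0^\infty(G)$. It is essentially self-adjoint on $L^2(G)$ \cite[Proposition~4.1.15]{FR}, and we write $\cR$ for its closure as well.

\begin{definition}[Sobolev and Gevrey spaces]\label{DEF}
For $s\in\R$, the space $H^s_\cR(G)\subset\mathcal S'(G)$ is the completion of the Schwartz space $\mathcal S(G)$ in the norm $\|(I+\cR)^{s/\nu}f\|_{L^2}$. For $s\ge1$ and $A>0$, let $\cG^{s,A}_\cR(G)$ be the Hilbert space of all $f\in L^2(G)$ with
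\[
\|f\|_{s,A}:=\big\|e^{A\cR^{1/(2s)}}f\big\|_{L^2}<\infty .
\]
We set $\cG^s_\cR(G):=\bigcup_{A>0}\cG^{s,A}_\cR(G)$, with the inductive limit topology.
\end{definition}

We recall two standard facts from \cite[Sections~4.3 and~4.4]{FR}, which serve only to identify these spaces. Every real power of $I+\cR$ maps $\mathcal S(G)$ onto itself, and $\bigcap_sH^s_\cR(G)\subset\cC^\infty(G)$. In particular, the elements of $\cG^s_\cR(G)$ are smooth.

By the spectral theorem \cite[Theorem~VIII.4]{RS}, there is a unitary map $f\mapsto\widehat f$ from $L^2(G)$ onto some $L^2(X,\mu)$ which turns $\cR$ into multiplication by a measurable function $\lambda:X\to[0,\infty)$. For a positive continuous weight $w=w(\lambda)$, let $L^2_w$ be the space of measurable $g$ with $wg\in L^2(X,\mu)$. The unitary map induces isometric identifications
\begin{equation}\label{weights}
H^s_\cR(G)\cong L^2_w\ \text{ for } w=(1+\lambda)^{s/\nu},\qquad
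\cG^{s,A}_\cR(G)\cong L^2_w\ \text{ for } w=e^{A\lambda^{1/(2s)}},
\end{equation}
under which $\cR$ is still multiplication by $\lambda$.

By a \emph{solution} of \eqref{CP} we mean a function $u\in\cC^1([0,T],H^r_\cR(G))$, for some $r\in\R$, which takes the initial data and satisfies the equation in the sense of distributions. The equation then gives $u\in\cC^2([0,T],H^{r-\nu}_\cR(G))$.

\section{Main results}\label{SEC:main}

The four cases of \cite{T} are listed below. To each of them we attach a regularity exponent $\kappa$, and to the last three a critical Gevrey order $s_*$.
\[
\begin{array}{lllll}
\textbf{Case 1:}& a\in\mathrm{Lip}([0,T]), & a\ge a_0>0; & \kappa=1; &\\[2pt]
\textbf{Case 2:}& a\in\cC^\alpha([0,T]),\ 0<\alpha<1, & a\ge a_0>0; & \kappa=\alpha, & s_*=1+\frac{\alpha}{1-\alpha};\\[2pt]
\textbf{Case 3:}& a\in\cC^l([0,T]),\ l\ge2, & a\ge0; & \kappa=l, & s_*=1+\frac l2;\\[2pt]
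\textbf{Case 4:}& a\in\cC^\alpha([0,T]),\ 0<\alpha<2, & a\ge0; & \kappa=\alpha, & s_*=1+\frac\alpha2.
\end{array}
\]

\begin{theorem}\label{THM:main}
Let $\cR$ be a positive Rockland operator of homogeneous degree $\nu$ on a graded Lie group $G$, and let $T>0$.
\begin{enumerate}[(i)]
\item In Case 1, let $s\in\R$, $u_0\in H^{s+\nu/2}_\cR(G)$ and $u_1\in H^s_\cR(G)$. Then \eqref{CP} has a unique solution. It belongs to $\cC([0,T],H^{s+\nu/2}_\cR(G))\cap\cC^1([0,T],H^s_\cR(G))$, and
\begin{equation}\label{est1}
\|u(t)\|^2_{H^{s+\nu/2}_\cR}+\|\partial_tu(t)\|^2_{H^s_\cR}\le C\big(\|u_0\|^2_{H^{s+\nu/2}_\cR}+\|u_1\|^2_{H^s_\cR}\big).
\end{equation}
\item In Cases 2--4, let $1\le s<s_*$ and $u_0,u_1\in\cG^s_\cR(G)$. Then \eqref{CP} has a unique solution, and it belongs to $\cC^2([0,T],\cG^s_\cR(G))$. More precisely, if $u_0,u_1\in\cG^{s,A}_\cR(G)$ and $0<B<A$, then $u\in\cC^2([0,T],\cG^{s,B}_\cR(G))$ and
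\begin{equation}\label{est2}
\|\partial_t^ku(t)\|_{s,B}\le C\big(\|u_0\|_{s,A}+\|u_1\|_{s,A}\big),\qquad k=0,1,2.
\end{equation}
\end{enumerate}
The constants $C$ are independent of $t\in[0,T]$ and of the data.
\end{theorem}

\begin{remark}[The Gevrey exponent]\label{REM:exp}
The exponent $\frac1{2s}$ in Definition~\ref{DEF} is the one in the definition of \cite{RT}, and the one used in the proof of the theorem in \cite[Section~3.3]{T}. The definition displayed in \cite[Section~3.1]{T} has $\frac1{\nu s}$ instead, which gives our space of order $\nu s/2$. The two agree when $\nu=2$. When $\nu>2$, the exponent $\frac1{\nu s}$ requires the condition $s<s_*$ to be replaced by $\nu s/2<s_*$. Without this change the statement is false, as Proposition~\ref{PROP:sharp} shows.
\end{remark}

\section{Parameter dependent energy estimates}\label{SEC:ODE}

For $\lambda\ge0$ we write $\beta:=\sqrt{1+\lambda}\ge1$. We consider complex solutions of
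\begin{equation}\label{ODE}
v''(t)+\lambda a(t)v(t)=0,\qquad t\in[0,T],
\end{equation}
and their energy $\cE(t):=|v'(t)|^2+\beta^2|v(t)|^2$. In this section $C$ denotes constants that depend only on $a$, $\kappa$ and $T$.

\begin{proposition}\label{PROP:ODE}
For every $\lambda\ge0$ and every solution of \eqref{ODE} we have $\cE(t)\le e^{C\omega(\beta)}\cE(0)$ on $[0,T]$, where
\[
\omega(\beta):=\begin{cases}
\beta^{1-\kappa}&\text{in Cases 1 and 2},\\
\beta^{2/(2+\kappa)}(1+\log\beta)&\text{in Cases 3 and 4}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $d:=\lceil\kappa\rceil-1$, and let $P_\tau$ be the Taylor polynomial of $a$ of order $d$ at $\tau$. Since $a^{(d)}$ is H\"older continuous of order $\kappa-d\in(0,1]$, there is $L>0$ such that $|a(t)-P_\tau(t)|\le L|t-\tau|^\kappa$ for all $t,\tau\in[0,T]$.

Divide $[0,T]$ into $N$ equal intervals $I_j=[t_j,t_{j+1}]$, $0\le j<N$, and set
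\[
\delta:=L(T/N)^\kappa,\qquad b_j:=P_{t_j}+2\delta,\qquad E_j:=|v'|^2+\beta^2b_j|v|^2 .
\]
With $m:=\min a+\delta$ and $M:=\max a+3LT^\kappa$, we have
\begin{equation}\label{sandwich}
m\le a+\delta\le b_j\le a+3\delta\le M\qquad\text{on }I_j .
\end{equation}
On $I_j$, the equation and the inequality $2\beta\sqrt{b_j}\,|v||v'|\le E_j$ give
\begin{equation}\label{derivative}
E_j'=\beta^2b_j'|v|^2+2\big(\beta^2(b_j-a)+a\big)\operatorname{Re}(v\overline{v'})
\le\Big(\frac{|b_j'|}{b_j}+\frac{3\beta\delta}{\sqrt m}+\sqrt M\Big)E_j .
\end{equation}
The polynomial $b_j$ is either constant or has at most $d$ intervals of monotonicity in $I_j$. On each of them $\log b_j$ varies by at most $\log(M/m)$, so
\begin{equation}\label{count}
\int_{I_j}\frac{|b_j'|}{b_j}\,dt\le d\log\frac Mm .
\end{equation}
At a junction $t_{j+1}$ we have $b_{j+1}\le b_j+2\delta$ by \eqref{sandwich}, and hence $E_{j+1}\le e^{2\delta/m}E_j$ there. Moreover $E_0\le(1+M)\cE$ on $I_0$, and $\cE\le\frac{1+M}{m}E_j$ on $I_j$. Integrating \eqref{derivative} over one interval after another, we obtain
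\begin{equation}\label{master}
\cE(t)\le\frac Cm\,\exp\Big(Nd\log\frac Mm+\frac{2N\delta}{m}+\frac{3T\beta\delta}{\sqrt m}\Big)\,\cE(0),
\end{equation}
with $C=(1+M)^2e^{T\sqrt M}$. It remains to choose $N$.

\medskip
\textbf{Cases 1 and 2.} Here $d=0$ and $m\ge a_0$. Take $N=\lceil\beta\rceil$. Then $\delta\le C\beta^{-\kappa}$, so the exponent in \eqref{master} is at most $C\beta^{1-\kappa}$.

\medskip
\textbf{Cases 3 and 4.} Here we use $m\ge\delta$. Take $N=\lceil\beta^{2/(2+\kappa)}\rceil$. Then
\[
\frac1m\le CN^\kappa\le C\beta^2,\qquad \frac{N\delta}m\le N,\qquad
\frac{\beta\delta}{\sqrt m}\le C\beta N^{-\kappa/2}\le CN,
\]
so the exponent in \eqref{master} is at most $CN(1+\log\beta)\le C\omega(\beta)$.

\medskip
In all cases the factor $C/m$ is absorbed by $e^{C\omega(\beta)}$ after enlarging $C$.
\end{proof}

\section{Proof of Theorem \ref{THM:main}}\label{SEC:proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
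\textbf{Uniqueness.} Let $u$ be a solution and let $X_n:=\{\lambda\le n\}$. The restriction of $\widehat u$ to $X_n$ solves $z''+a(t)\lambda z=0$ in $L^2(X_n)$. Multiplication by $\lambda$ is bounded on this space, so the restriction is determined by the initial data. Since $X=\bigcup_nX_n$, so is $u$.

\medskip
\textbf{Existence.} For $\xi\in X$, let $v(\cdot,\xi)$ solve \eqref{ODE} with $\lambda=\lambda(\xi)$ and with data $\widehat u_0(\xi)$, $\widehat u_1(\xi)$. It is measurable in $\xi$, because solutions of \eqref{ODE} depend continuously on $\lambda$ and on the data. Suppose that $w$ is a weight for which
\begin{equation}\label{majorant}
F:=w^2e^{C\omega(\beta)}\big(\beta^2|\widehat u_0|^2+|\widehat u_1|^2\big)\in L^1(X,\mu),
\end{equation}
with $C$ as in Proposition~\ref{PROP:ODE}. That proposition and the equation give, for all $t$,
\begin{equation}\label{dominated}
|\beta wv|^2+|w\,\partial_tv|^2\le F,\qquad |\beta^{-1}w\,\partial_t^2v|^2\le(\max a)^2F .
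\end{equation}
By the mean value inequality and dominated convergence,
\[
v\in\cC([0,T],L^2_{\beta w})\cap\cC^1([0,T],L^2_w)\cap\cC^2([0,T],L^2_{w/\beta}).
\]
We now choose $w$, and define the solution $u$ by $\widehat u=v$ through \eqref{weights}.

\medskip
\textbf{Case 1.} Here $\omega\equiv1$, so \eqref{majorant} holds for $w=\beta^{2s/\nu}$. Thus $u$ has the stated regularity, and integrating \eqref{dominated} gives \eqref{est1}.

\medskip
\textbf{Cases 2--4.} The condition $s<s_*$ says that $\omega(\beta)=o(\lambda^{1/(2s)})$ as $\lambda\to\infty$. For $w=\beta e^{B\lambda^{1/(2s)}}$ with $B<A$, it follows that $\beta^2w^2e^{C\omega(\beta)}\le C'e^{2A\lambda^{1/(2s)}}$, so \eqref{majorant} holds. Thus $u\in\cC^2([0,T],\cG^{s,B}_\cR(G))$, and integrating \eqref{dominated} gives \eqref{est2}.
\end{proof}

\section{Further remarks}\label{SEC:remarks}

\subsection{The critical order}

A comment after \cite[Theorem~3.1.1]{T} adds that in Cases 2 and 4 the critical order is allowed for small $T$. (The value $1+\alpha$ printed there for Case 4 should read $1+\frac\alpha2$.) Our argument gives this too, and in Case 3 as well, once the logarithm is removed by comparing consecutive dyadic partitions.

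\begin{proposition}\label{PROP:end}
In Cases 2--4, the solutions of \eqref{ODE} satisfy
\[
\cE(t)\le C\beta^2\exp\big(KT\beta^{1/s_*}\big)\,\cE(0),
\]
where $C=C(a,\kappa,T)$, and $K$ depends only on $\kappa$, $L$ and, in Case 2, $a_0$. Consequently, for data in $\cG^{s_*,A}_\cR(G)$, Theorem~\ref{THM:main}(ii) holds with $s=s_*$ whenever $KT<2(A-B)$.
\end{proposition}

\begin{proof}
In Case 2 it suffices to take $N=\lceil T\beta\rceil$ in \eqref{master}.

In Cases 3 and 4, let $W_n:=\sum_j\int_{I_j}|(\log b_j)'|\,dt$ for the partition with $N=2^n$. For $n\ge1$, let $p$ be the polynomial attached to the interval of the previous partition that contains $I_j$. By \eqref{sandwich} for both partitions, $\frac13\le p/b_j\le3\cdot2^\kappa$ on $I_j$. The rational function $p/b_j$ is constant or has at most $2d$ intervals of monotonicity in $I_j$. As in \eqref{count},
\[
\int_{I_j}\big|(\log p-\log b_j)'\big|\,dt\le c:=2d\log(9\cdot2^\kappa).
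\]
Hence $W_n\le W_{n-1}+c2^n$, and so $W_n\le W_0+2cN$. This bound can replace the term $Nd\log(M/m)$ in \eqref{master}.

Let $n\ge0$ be the least integer with $N=2^n\ge T\beta^{1/s_*}$. Then $N\le1+2T\beta^{1/s_*}$, $\beta\sqrt\delta\le\sqrt L\,\beta^{1/s_*}$ and $1/m\le C\beta^2$, which proves the estimate. The last assertion follows by using this estimate in \eqref{majorant}.
\end{proof}

Since $L$ and $a_0$ remain valid when $T$ decreases, the condition $KT<2(A-B)$ holds on all sufficiently short intervals.

\subsection{Sharpness}

We now justify Remark~\ref{REM:exp}. This also answers the question on sharpness raised in \cite[Chapter~5]{T}. The coefficients are adapted from the Euclidean counterexamples of \cite{CDS,CJS}.

\begin{proposition}\label{PROP:sharp}
Fix $G$, $\cR$, $T$, one of Cases 2--4 with its exponent $\kappa$, and $s>s_*$. There are a coefficient $a$ belonging to that Case and data in $\cG^s_\cR(G)$ for which \eqref{CP} has no solution in $\cC^1([0,T],L^2(G))$.
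\end{proposition}

\begin{proof}
Let $\Phi(t,\lambda)$ be the matrix that sends $(v(0),v'(0))$ to $(v(t),v'(t))$ for solutions of \eqref{ODE}. Suppose that, for a given $a$, all data in $\cG^{s,1}_\cR(G)$ admit a solution in $\cC^1([0,T],L^2(G))$. The uniqueness argument gives $(\widehat u,\partial_t\widehat u)=\Phi(t,\lambda)(\widehat u_0,\widehat u_1)$ on each $X_n$. Hence the multiplication operators $\mathbf 1_{X_n}e^{-\lambda^{1/(2s)}}\Phi(t,\lambda)$, indexed by $n$ and $t$, form a pointwise bounded family on $L^2(X,\mu)^2$. By the Banach--Steinhaus theorem they are uniformly bounded.

The spectrum of $\cR$ is $[0,\infty)$, because $\cR\neq0$ is unitarily equivalent to $r^\nu\cR$ for every $r>0$. As $\Phi$ is continuous, we conclude that
\begin{equation}\label{necessary}
\|\Phi(t,\lambda)\|\le Ce^{\lambda^{1/(2s)}}\qquad\text{for all }t\in[0,T],\ \lambda\ge0 .
\end{equation}
We construct a coefficient for which \eqref{necessary} fails. For $0<\varepsilon\le\frac14$ let
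\[
y_\varepsilon(\tau):=\cos\tau\,\exp\Big(\varepsilon\int_0^\tau\cos^2\sigma\,d\sigma\Big),\qquad
q_\varepsilon(\tau):=1+2\varepsilon\sin2\tau-\varepsilon^2\cos^4\tau\ge\tfrac7{16}.
\]
Then $y_\varepsilon''+q_\varepsilon y_\varepsilon=0$ and $y_\varepsilon(\tau+\pi)=-e^{\varepsilon\pi/2}y_\varepsilon(\tau)$. Take disjoint open intervals $J_k\subset[0,T]$ of length $T/(2k^2)$, $k\ge1$. Let $\chi_k\in\cC_0^\infty(J_k)$ be rescaled copies of one cut-off function, with $0\le\chi_k\le1$ and $\chi_k=1$ on the middle third $J_k'$ of $J_k$.

Given $\gamma>\kappa$, we put in Case 2
\[
\rho=1-\gamma,\quad \varepsilon_k=2^{-k\gamma-2},\quad\lambda_k=4^k,\quad
a(t)=1+\sum_k\chi_k(t)\big(q_{\varepsilon_k}(2^kt)-1\big),
\]
and in Cases 3 and 4
\[
\rho=\frac2{2+\gamma},\quad \varepsilon_k=\frac14,\quad\lambda_k=2^{k(2+\gamma)},\quad
a(t)=\sum_k2^{-k\gamma}\chi_k(t)\,q_{\varepsilon_k}(2^kt).
\]
Since $s>s_*$, we may fix $\gamma$ so close to $\kappa$ that $\rho>1/s$. In both series the $r$-th derivative of the $k$-th term is $O(2^{k(r-\gamma)})$ for each $r\ge0$. The $\cC^\kappa$ norm of that term is therefore $O(2^{k(\kappa-\gamma)})$, and $a\in\cC^\kappa([0,T])$. Moreover $a\ge\frac7{16}$ in Case 2, and $a\ge0$ otherwise.

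On $J_k'$ the function $y_{\varepsilon_k}(2^kt)$ solves \eqref{ODE} with $\lambda=\lambda_k$. For large $k$, choose $t,t'\in J_k'$ with $2^k(t'-t)=n_k\pi$, where $n_k\ge c\,2^k/k^2$ is an integer and $c>0$ is independent of $k$. Then $\Phi(t',\lambda_k)\Phi(t,\lambda_k)^{-1}$ has an eigenvalue of modulus $e^{\varepsilon_kn_k\pi/2}$. Since $\Phi$ is a $2\times2$ matrix of determinant one, $\|\Phi^{-1}\|=\|\Phi\|$. Using $\varepsilon_k2^k=\frac14\lambda_k^{\rho/2}$, we obtain
\[
\max_{t\in[0,T]}\|\Phi(t,\lambda_k)\|^2\ge\exp\Big(\frac{c\pi}{8k^2}\,\lambda_k^{\rho/2}\Big).
\]
This contradicts \eqref{necessary}, because $\rho>1/s$ and $\lambda_k$ grows geometrically.
\end{proof}

\section{Conclusion}

The four cases of the theorem come from the single inequality \eqref{master} and two choices of $N$. The group enters the proof only through \eqref{weights}, so the same proof applies to every non-negative self-adjoint operator. It does rely on $a$ being independent of $x$, and we make no claim about coefficients $a(t,x)$.

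\end{document}
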